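\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vx}[1]{\boldsymbol{#1}}
\newcommand{\gb}{\texttt{git bisect}}
\newcommand{\golden}{\texttt{golden bisect}}
\newcommand{\pb}{\texttt{pivot bisect}}
\newcommand{\opt}{\operatorname{opt}}

\title{\textbf{Optimal bisection for every indegree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Regression Search Problem asks to locate the commit that introduced a bug in a Directed Acyclic Graph (DAG) of versions, with as few queries as possible in the worst case. On DAGs of indegree at most $\Delta$, the approximation ratio of \gb\ is $1/\log_2(1+1/\Delta)$. For $\Delta=2$, \golden\ lowers it to $1/\log_2\phi$, where $\phi$ is the golden ratio.

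We determine the best possible constant for every $\Delta\ge2$. Let $\mu>1$ satisfy $\mu+1/\mu=\Delta+1$, and let $\rho=\Delta/\log_2\mu$. We give a polynomial-time algorithm that uses at most $\lfloor\rho\log_2(n-1)\rfloor+1$ queries on $n$ vertices. For every $\Delta\ge3$, infinitely many trees require exactly this many queries.

The same constant is the threshold of approximability. For every fixed $\Delta$ and $\varepsilon>0$, the ratio $\rho+\varepsilon$ is achievable in polynomial time, and the ratio $\rho-\varepsilon$ is not, unless $\mathrm{FPT}=\mathrm{W}[2]$. Under the Exponential Time Hypothesis, the latter ratio is almost as costly as solving the problem exactly.
\end{abstract}

\section{Introduction}

A version control system stores the history of a project as a DAG of \emph{commits}. When a bug is noticed, one wants to find the commit where it first appeared. Testing a commit is expensive, so the number of tests is the resource to be saved. Minimising it in the worst case is the Regression Search Problem, which is NP-complete on general DAGs~\cite{CDKL,CDL}.

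In practice a merge involves few branches, that is, the indegree is bounded by a small number $\Delta$. Courtiel, Dorbec and Lecoq~\cite{CDL} proved that the greedy algorithm \gb\ then has approximation ratio $1/\log_2(1+1/\Delta)$. For $\Delta=2$ they designed \golden, which uses at most $\log_\phi(n)+1$ queries on $n$ vertices, and they showed that Fibonacci trees need this many up to an additive constant. They left the complexity of the case $\Delta=2$ open.

For larger $\Delta$, the order of magnitude of the worst-case number of queries is known. Ben-Asher and Farchi~\cite{BF} gave trees requiring about $\Delta\log_2(n)/\log_2(\Delta+1)$ queries. Emamjomeh-Zadeh, Kempe and Singhal~\cite{EKS} showed that $1+\Delta\log_2(n)/(\log_2(\Delta+2)-1)$ queries suffice on trees. (We have translated both bounds from maximum degree $\Delta+1$ to indegree $\Delta$.) On DAGs, following work of Tao, Li and Li~\cite{TLL}, Lu, Martens, Niewerth and Tao~\cite{LMNT} obtained the optimal order $\Theta(\Delta\log n/\log\Delta)$. We know of no earlier determination of the leading constant for any $\Delta\ge3$, even on trees.

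We find this constant for all $\Delta$. Throughout the paper, $\Delta\ge2$ and
\[
\mu=\frac{\Delta+1+\sqrt{(\Delta-1)(\Delta+3)}}{2},\qquad
\lambda=\mu^{1/\Delta},\qquad
\rho=\frac1{\log_2\lambda}.
\]
Thus $\mu+1/\mu=\Delta+1$, $\mu>2$ and $1<\lambda<2$. For $\Delta=2$ we recover $\lambda=\phi$. Table~\ref{table} gives the first values.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccc|}
\hline
$\Delta$ & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
Ratio of \gb & 1.710 & 2.409 & 3.106 & 3.802 & 4.497 & 5.191\\
Optimal ratio $\rho$ & 1.440 & 1.579 & 1.770 & 1.966 & 2.161 & 2.351\\
\hline
$\mu$ & 2.618 & 3.732 & 4.791 & 5.828 & 6.854 & 7.873\\
$\lambda$ & 1.618 & 1.551 & 1.479 & 1.423 & 1.378 & 1.343\\
$\lambda^2$ & 2.618 & 2.406 & 2.189 & 2.024 & 1.900 & 1.803\\
$\lambda^{\Delta-1}$ & 1.618 & 2.406 & 3.238 & 4.097 & 4.973 & 5.863\\
\hline
\end{tabular}
\caption{The constants, rounded to three decimals.}
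\label{table}
\end{table}

In Section~\ref{sec:queries}, we prove that a new algorithm, \pb, uses at most $\lfloor\log_\lambda(n-1)\rfloor+1$ queries. For each $\Delta\ge3$, we construct infinitely many trees on which no strategy saves even one query.

In Section~\ref{sec:hard}, we show that no polynomial-time algorithm has an approximation ratio smaller than $\rho$, unless $\mathrm{FPT}=\mathrm{W}[2]$. In particular, the ratio of \golden\ is optimal for $\Delta=2$.

\subsection{Formal definitions}

We use the terminology of~\cite{CDL}. If $\vx p\to\vx v$ is an arc, then $\vx p$ is a \emph{parent} of $\vx v$. The \emph{ancestors} of $\vx v$ are the vertices from which $\vx v$ can be reached, including $\vx v$, and $|v|$ denotes their number. A \emph{heaviest} parent is a parent with the most ancestors. A DAG is \emph{$\Delta$-ary} if no vertex has more than $\Delta$ parents.

An instance consists of a DAG $D$ and a vertex $\vx b$, one of whose ancestors is the unknown \emph{faulty commit}. Any vertex $\vx v$ may be \emph{queried}. The answer is \emph{bugged} if the faulty commit is an ancestor of $\vx v$, and \emph{clean} otherwise. When $\vx b$ is not mentioned, $D$ has a single sink, which is $\vx b$.

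A \emph{strategy} is a decision tree of queries that identifies the faulty commit, and $\opt(D)$ is the least height of a strategy. An \emph{$r$-approximation algorithm} outputs a strategy of height at most $r\opt(D)$. All algorithms are deterministic. An algorithm that chooses its queries interactively can be unfolded into a strategy by running it once for each possible faulty commit. If $\vx b$ has $n$ ancestors, counting leaves gives $\opt(D)\ge\log_2 n$.

\subsection{Description of \pb}

Like \golden, our algorithm looks at a vertex that has many ancestors while its parents have few. Unlike \golden, it remembers this vertex, the \emph{pivot} $\vx c$, from one query to the next. It also keeps a counter $k$ of the queries it may still spend. Below, parents, ancestors and the number $n$ of vertices always refer to the current DAG.

\medskip
\noindent\textbf{Algorithm} \pb.\\
\textbf{Input.} A $\Delta$-ary DAG $D$ and a bugged vertex $\vx b$.\\
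\textbf{Output.} The faulty commit.
\begin{enumerate}
\item Keep only the ancestors of $\vx b$. Let $k\ge0$ be the least integer with $n-1<\lambda^k$.
\item If $n=1$, output the remaining vertex.
\item If $n-1<\lambda^k$, let $\vx c$ be the sink.
\item While $\vx c$ has a parent with at least $\lambda^{k-1}$ ancestors, replace $\vx c$ by a heaviest parent of $\vx c$.
\item If $\vx c$ has no parent, query $\vx c$. Otherwise let $\vx p$ be a heaviest parent of $\vx c$. If
\[ n-|c|\ge\lambda^{k-2}\qquad\text{and}\qquad n-1-|p|\ge\lambda^{k-1},\]
query $\vx c$. If not, query $\vx p$.
\item Keep only the ancestors of the queried vertex if it is bugged, and only its non-ancestors if it is clean. Decrease $k$ by one and go to Step~2.
\end{enumerate}

After Step~6 the DAG is still $\Delta$-ary and has a single sink. The ancestor relation between the remaining vertices is unchanged. Comparing an integer $m\ge0$ with $\lambda^j$ amounts to comparing $m^\Delta$ with the quadratic number $\mu^j$. Hence every step can be performed exactly in time polynomial in $n$ and $\Delta$.

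\section{Worst-case number of queries}
\label{sec:queries}

\subsection{Results}

\begin{theorem}\label{thm:upper}
On any $\Delta$-ary DAG in which the bugged vertex has $n\ge2$ ancestors, \pb\ finds the faulty commit with at most $\lfloor\log_\lambda(n-1)\rfloor+1$ queries. In particular, it uses at most $\rho\opt(D)+1$ queries.
\end{theorem}

\noindent\textit{\textbf{Proof idea.}}
A single query may remove only about $n/(\Delta+1)$ vertices, so the inequality $n-1<\lambda^k$ cannot be maintained. However, a larger DAG is harmless if its pivot splits it well. We therefore follow the point $(|c|,n-1)/\lambda^{k-1}$ of the plane, and show that it avoids a certain region each time the pivot moves.

\begin{theorem}\label{thm:lower}
For every $\Delta\ge3$, there are infinitely many $n$ for which some $\Delta$-ary tree $T$ with $n$ vertices has $\opt(T)=\lfloor\log_\lambda(n-1)\rfloor+1$.

Moreover, for every $\Delta\ge2$ and every $n\ge2\mu^2$, some $\Delta$-ary tree $T$ with $n$ vertices has $\opt(T)\ge\log_\lambda(n)-2\Delta$.
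\end{theorem}

\subsection{An invariant region}

We order $\mathbb R^2$ coordinatewise. For $1\le a\le\Delta-1$, define the nondecreasing map
\[
F_a(x,y)=\lambda^{-a}\Bigl((a-1)x+y,\ \max\{(a-1)x+y+1,\ ax+\lambda\}\Bigr).
\]
It will bound the state of the algorithm from below in terms of its state $a$ queries later.

\begin{lemma}\label{lem:region}
There is an upward closed set $R\subseteq\mathbb R\times[\lambda,\infty)$ such that $(1,2)\in R$ and $F_a(R)\subseteq R$ for all $1\le a\le\Delta-1$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $\Delta=2$.} Take $R=[1,\infty)\times[\phi,\infty)$, and note that $F_1(1,\phi)=(1,\phi)$.

\medskip
\noindent\textbf{Case 2: $\Delta=3$.} Here $\lambda^3=2+\sqrt3$ and $1.551<\lambda<1.552$. Take $R=R_1\cup R_2$, where
\begin{align*}
R_1&=\{(x,y): x\ge1,\ y\ge\lambda,\ x+y\ge1+\sqrt3\},\\
R_2&=\{(x,y): x\ge\sqrt3/\lambda,\ y\ge\lambda,\ x+y\ge\sqrt3\,\lambda\}.
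\end{align*}
We have $(1,2)\in R_1$, and every $(x,y)\in R$ satisfies $x\ge1$ and $x+y\ge\sqrt3\,\lambda$. Since $F_1(x,y)\ge(y,x+\lambda)/\lambda$ and $1+\lambda\ge\lambda^2$, it follows that $F_1(R)\subseteq R_1$.

Next we show that $F_2(R)\subseteq R_2$. Write $F_2(x,y)=(x+y,z)/\lambda^2$ with $z=\max\{x+y+1,2x+\lambda\}$. The first coordinate is at least $\sqrt3/\lambda$. The other two conditions read
\[ z\ge2+\sqrt3\qquad\text{and}\qquad x+y+z\ge3+2\sqrt3 .\]
On $R_1$, both follow from $z\ge x+y+1$. On $R_2$, we have $z\ge2\sqrt3/\lambda+\lambda>3.783$ and $x+y>2.686$. This suffices, as $2+\sqrt3<3.733$ and $3+2\sqrt3<6.465$.

\medskip
\noindent\textbf{Case 3: $\Delta\ge4$.} We first check that
\begin{equation}\label{eq:convex}
\lambda^a\le a+1/\Delta\qquad\text{for }2\le a\le\Delta-1.
\end{equation}
By convexity it is enough to consider $a=2$ and $a=\Delta-1$. For $\Delta\le6$, see Table~\ref{table}. For $\Delta\ge7$, we have $\lambda^2\le(\Delta+1)^{2/\Delta}\le2$. Also $\mu>e^2$, so
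\[
\lambda^{\Delta-1}=\frac\mu\lambda\le(\Delta+1)e^{-2/\Delta}
\le(\Delta+1)\Bigl(1-\frac2\Delta+\frac2{\Delta^2}\Bigr)=\Delta-1+\frac2{\Delta^2}.
\]
This proves~\eqref{eq:convex}.

Let $\theta=1-1/\mu$, so that $1/\theta=1+1/(\mu-1)>1+1/\Delta$. Let $R$ be the set of points that dominate at least one of
\[ P=(1,1+\theta)\qquad\text{and}\qquad Q=(\theta\lambda,\lambda).\]
As $\lambda\le3/2\le1+\theta\le2$, only the stability under $F_a$ needs a proof. By monotonicity, it suffices to consider the images of $P$ and $Q$. Because $\lambda^{a+1}\le\mu$, we have $\theta\lambda^{a+1}+1\ge\lambda^{a+1}$, and hence
\begin{equation}\label{eq:toQ}
(a-1)x+y\ge\theta\lambda^{a+1}\quad\Longrightarrow\quad F_a(x,y)\ge Q.
\end{equation}

For $P$, the hypothesis of~\eqref{eq:toQ} reads $a+\theta\ge\theta\lambda^{a+1}$. It holds for $a=1$, since $\lambda^2\le1+1/\theta$ by~\eqref{eq:convex}. It is an equality for $a=\Delta-1$, since $\Delta-1/\mu=\mu-1$. By convexity it holds in between.

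For $Q$, the hypothesis reads $a-1+1/\theta\ge\lambda^a$, which follows from~\eqref{eq:convex} when $a\ge2$. Finally, $F_1(Q)\ge(\lambda,\theta\lambda+\lambda)/\lambda=P$.
\end{proof}

\subsection{Bounding the number of queries}

A \emph{round} is one pass through the algorithm starting at Step~2.

\begin{definition}
A round is \emph{light} if it starts with $k\ge0$ and $n-1<\lambda^k$. A round is \emph{safe} if it is light, or if it starts with $k\ge1$ and with the pivot still in the DAG, and after Step~4
\begin{equation}\label{eq:safe}
|c|\ge\lambda^{k-1}\qquad\text{and}\qquad (|c|,n-1)/\lambda^{k-1}\notin R.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:safe}
If the algorithm does not stop in a given safe round, then it runs correctly until a later safe round.
\end{lemma}

\begin{proof}
Let $k$, $n$, $\vx c$ and $|c|$ denote the values after Step~4 of the given round. We have $n\ge2$ and $k\ge1$. Moreover $n-1<2\lambda^{k-1}$. This follows from $\lambda<2$ if the round is light, and from~\eqref{eq:safe} and $(1,2)\in R$ otherwise.

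If $k=1$, then $n=2$, the source is queried, and the next round is light. If $|c|<\lambda^{k-1}$, then the round is light and $\vx c$ is the sink. So $n<\lambda^{k-1}$, and the next round is light. We may thus assume that $k\ge2$ and $|c|\ge\lambda^{k-1}$. Then~\eqref{eq:safe} holds even if the round is light, since $R\subseteq\mathbb R\times[\lambda,\infty)$.

\medskip
\noindent\textbf{While the pivot stays in place.}
Number the rounds $1,2,\dots$ from the given one. Round $j$ has counter $k_j=k-j+1$. Let $n_j$ be its number of vertices, and let $o_j$ be the number of those that are not ancestors of $\vx c$. Call round $j$ \emph{regular} if, at Step~5, the pivot is $\vx c$, it has a parent, and $o_j-1<\lambda^{k_j-1}$. Round~1 is regular, because $|c|>1$ and $o_1-1=n-1-|c|<\lambda^{k-1}$.

Consider a regular round $j$. Step~4 ensures that $1\le|p|<\lambda^{k_j-1}$, so $k_j\ge2$. If the answer removes $\vx c$, then either $\vx p$ is bugged or $\vx c$ is clean. There remain $|p|$ or $o_j$ vertices, and round $j+1$ is light.

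Suppose that round $j+1$ is not light. Then $\vx c$ has survived, and we claim that
\begin{equation}\label{eq:outside}
o_{j+1}<\lambda^{k_{j+1}-1}.
\end{equation}
If $\vx c$ was queried, then $o_{j+1}=0$. If $\vx p$ was queried, then $n_j-1-|p|=n_{j+1}-1\ge\lambda^{k_j-1}$. So the first inequality of Step~5 must have failed, and $o_{j+1}=o_j<\lambda^{k_j-2}$. This proves~\eqref{eq:outside}. Furthermore $\vx c$ still has a parent, for otherwise $n_{j+1}-1=o_{j+1}$ and the round would be light. Hence round $j+1$ is regular, unless Step~4 moves the pivot.

The counter is at least $2$ in regular rounds, so they cannot go on forever. If we reach a light round, we are done. Otherwise, for some $a\ge1$, rounds $1,\dots,a$ are regular, while round $a+1$ is not light and moves the pivot. Its counter is at least $1$.

\medskip
\noindent\textbf{When the pivot moves.}
Let $u=\lambda^{k_{a+1}-1}=\lambda^{k-a-1}$ and $Y=n_{a+1}-1$. Let $X$ be the number of ancestors of a heaviest parent of $\vx c$ in round $a+1$. Then
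\begin{equation}\label{eq:XY}
u\le X<\lambda u\le Y.
\end{equation}
The first inequality holds because the pivot moves, the second by Step~4 of round $a$, and the third because round $a+1$ is not light. We claim that $a\le\Delta-1$ and that
\begin{equation}\label{eq:back}
|c|\ge(a-1)X+Y,\qquad n-1\ge(a-1)X+Y+u,\qquad n-1\ge aX+\lambda u.
\end{equation}
Each parent queried in rounds $1,\dots,a$ was clean. It was a heaviest parent at the time, so its query removed at least $X$ ancestors of $\vx c$.

\smallskip
\emph{Case 1: $\vx c$ was not queried.} Then $a$ parents were removed and one remains, so $a\le\Delta-1$. We have $n-1\ge aX+Y$, which gives the last two inequalities of~\eqref{eq:back} by~\eqref{eq:XY}. By~\eqref{eq:outside}, $o_1=o_{a+1}<u\le X$. Thus $|c|=n-o_1\ge(a-1)X+Y$.

\smallskip
\emph{Case 2: $\vx c$ was queried in round $i\le a$.} It was bugged and became the sink, so the other $a-1$ queries concerned parents. Since $Y>X$, the sink $\vx c$ has at least two parents in round $a+1$. Hence $a\le\Delta-1$ again. Counting the ancestors of $\vx c$, and using Step~5 of round $i$, we get
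\[ |c|-1\ge(a-1)X+Y\qquad\text{and}\qquad o_1=o_i\ge\lambda^{a-i}u.\]
As $n-1=|c|-1+o_1$, the first two inequalities of~\eqref{eq:back} follow. So does the third if $i<a$, because $Y\ge X$. If $i=a$, the second inequality of Step~5 gives $n_a-1-X\ge\lambda u$. Together with $n\ge n_a+(a-1)X$, this yields the third inequality.

\smallskip
The claim is proved. It says that $(|c|,n-1)/\lambda^{k-1}\ge F_a(X/u,Y/u)$. By~\eqref{eq:safe} and Lemma~\ref{lem:region}, we deduce that $(X,Y)/u\notin R$. After Step~4 of round $a+1$, the new pivot has between $u$ and $X$ ancestors. Since $R$ is upward closed, this round is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first round is light, with $k=\lfloor\log_\lambda(n-1)\rfloor+1$. The counter drops by one at each query and is nonnegative in every safe round. By Lemma~\ref{lem:safe}, the algorithm stops in a safe round, which gives the bound. The second assertion follows from $\opt(D)\ge\log_2n$.
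\end{proof}

\subsection{Tight case}

In a tree oriented towards its sink, querying a vertex other than the sink reveals on which side of its outgoing edge the faulty commit lies. We may therefore forget the orientation and query edges.

For use in Section~\ref{sec:hard}, we allow the faulty commit to be confined to a nonempty set of \emph{suspects}. Let $q(T)$ be the optimal worst-case number of edge queries in a tree $T$ with suspects. Passing to a subtree that contains a suspect cannot increase $q$, since edges outside a subtree do not separate its vertices. Subdividing an edge cannot decrease $q$, since both halves separate the old vertices in the same way.

\begin{definition}
Two rooted trees form a \emph{$k$-pair} $(A,B)$ if $q(A)\ge k$ and the tree obtained by joining the roots of $A$ and $B$ by an edge requires at least $k+1$ queries.
\end{definition}

\begin{lemma}\label{lem:pair}
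Let $(A,B)$ be a $k$-pair and let $a\ge1$. Let $C$ be obtained in one of two ways:
\begin{enumerate}[(i)]
\item join the root of $B$, which remains the root, to the roots of $a$ copies of $A$;
\item join a new root to the root of $B$ and to the roots of $a$ copies of $A$.
\end{enumerate}
Then $(C,A)$ is a $(k+a)$-pair.
\end{lemma}

\begin{proof}
Adding a new root above $B$ only subdivides the edge between $A$ and $B$, so (ii) follows from (i). For (i), let $C_j$ be the tree built with $j$ copies of $A$. Let $S_j$ be its subtree formed by the root and these copies. We show by induction that
\[ q(S_j)\ge k+j-1\qquad\text{and}\qquad q(C_j)\ge k+j.\]
For $j=1$, this follows from the hypothesis. For $j\ge2$, a query is needed, and we answer with the side containing the root. In $S_j$, this side contains a copy of $S_{j-1}$. In $C_j$, it contains a copy of $C_{j-1}$ or of $S_j$. This completes the induction. The lemma follows because joining $C_a$ and $A$ gives $C_{a+1}$.
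\end{proof}

We alternate $a=1$ and $a=\Delta-1$ in (ii). For $\Delta=2$, this is the recursion of the Fibonacci trees of~\cite{CDL}.

\begin{definition}\label{def:trees}
Let $A_2$ and $B_2$ be the complete $\Delta$-ary rooted trees with $\Delta^2+\Delta+1$ and $\Delta+1$ vertices. For $t\ge2$:
\begin{itemize}
\item $B_{t+1}$ consists of a new root joined to one copy of $A_t$ and one copy of $B_t$;
\item $A_{t+1}$ consists of a new root joined to $\Delta-1$ copies of $B_{t+1}$ and one copy of $A_t$;
\item $W_t$ is obtained by joining the roots of $A_t$ and $B_t$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:trees}
Let $t\ge2$.
\begin{enumerate}[(i)]
\item If all vertices are suspects, then $q(W_t)\ge t\Delta+1$.
\item If only the leaves are suspects, then $q(A_t)\ge(t-2)\Delta$.
\item $W_t$ has fewer than $\beta\mu^t$ vertices, where $\beta=(\Delta+2)/\sqrt{(\Delta-1)(\Delta+3)}<2$.
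\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all vertices are suspects. Two single vertices form a $0$-pair. Applying Lemma~\ref{lem:pair}(i) twice with $a=\Delta$ shows that $(A_2,B_2)$ is a $2\Delta$-pair. If only the leaves are suspects, it is still a $0$-pair. In both settings, if $(A_t,B_t)$ is a $k$-pair, then $(B_{t+1},A_t)$ is a $(k+1)$-pair and $(A_{t+1},B_{t+1})$ is a $(k+\Delta)$-pair. This proves (i) and (ii).

Let $w_t$ be the number of vertices of $W_t$, and set $w_1=\Delta$. For $t\ge2$, the tree $B_t$ has $w_{t-1}+1$ vertices, so $A_t$ has $w_t-w_{t-1}-1$. Therefore
\[ w_2=(\Delta+1)^2+1,\qquad w_{t+1}=(\Delta+1)w_t-w_{t-1}+\Delta\quad(t\ge2).\]
Let $\delta=1/(\Delta-1)$, $\gamma_0=\delta-1$, and $\gamma_t=w_t+1+\delta$ for $t\ge1$. Then $\gamma_{t+1}=(\Delta+1)\gamma_t-\gamma_{t-1}$ for all $t\ge1$. Hence $\gamma_t=\alpha\mu^t+(\gamma_0-\alpha)\mu^{-t}$, where
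\[
0<\alpha=\frac{\gamma_1-\gamma_0/\mu}{\mu-1/\mu}
=\frac{\Delta+1+\delta+(1-\delta)/\mu}{\sqrt{(\Delta-1)(\Delta+3)}}\le\beta .
\]
As $\gamma_0\le0$, we obtain $w_t<\gamma_t<\beta\mu^t$. Finally, $\beta<1+2/\Delta\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The tree $W_t$ has maximum degree $\Delta+1$, so it becomes $\Delta$-ary when oriented towards one of its leaves.

For $\Delta\ge3$ we have $\beta<\lambda$. Indeed, for $\Delta=3,4,5,6$, the number $\beta$ is less than $1.45$, $1.31$, $1.24$, $1.20$ respectively, and we compare with Table~\ref{table}. For $\Delta\ge7$, we have $\beta<1+2/\Delta<e^{2/\Delta}<\lambda$. Thus $w_t<\lambda^{t\Delta+1}$, and
\[ \lfloor\log_\lambda(w_t-1)\rfloor+1\le t\Delta+1\le\opt(W_t).\]
By Theorem~\ref{thm:upper}, equality holds throughout.

Now let $\Delta\ge2$ and $n\ge2\mu^2$. Take $t=\lfloor\log_\mu(n/2)\rfloor$, and extend $W_t$ to $n$ vertices by a path leaving its sink. This tree needs more than $t\Delta\ge\log_\lambda(n)-2\Delta$ queries, since $\mu>2$.
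\end{proof}

\section{Can the approximation ratio be improved?}
\label{sec:hard}

\subsection{Results}

Theorem~\ref{thm:lower} does not by itself rule out a ratio below $\rho$, since an algorithm might exploit a better lower bound on $\opt(D)$ than $\log_2n$. The next theorem does. Recall that the Exponential Time Hypothesis (ETH) implies that 3-SAT on formulas with $N$ clauses cannot be solved in time $2^{o(N)}$~\cite{IPZ}.

\begin{theorem}\label{thm:hard}
Fix $\Delta\ge2$ and $\varepsilon>0$, and consider the Regression Search Problem on $\Delta$-ary DAGs with $n$ vertices.
\begin{enumerate}[(i)]
\item It has a polynomial-time $(\rho+\varepsilon)$-approximation algorithm, and an exact algorithm running in time $n^{O(\log n)}$.
\item Unless $\mathrm{FPT}=\mathrm{W}[2]$, it has no polynomial-time $(\rho-\varepsilon)$-approximation algorithm.
\item Under ETH, it has no $(\rho-\varepsilon)$-approximation algorithm running in time $n^{O((\log n)^{1-\eta})}$, for any $0<\eta<1$.
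\end{enumerate}
Items (ii) and (iii) hold even when the bugged vertex is the only sink.
\end{theorem}

Item (i) bears on the question of~\cite{CDL} whether the case $\Delta=2$ is NP-complete. It is not, unless all of NP can be solved in quasi-polynomial time. A similar observation is made in~\cite{EKS} for another search model.

\medskip
\noindent\textit{\textbf{Proof idea.}}
As shown in~\cite{CDL}, adding a \emph{comb} to a hard DAG makes binary search possible. We add to a hard tree one partial comb for each set of a Set Cover instance. A small cover lets the searcher quickly find a comb that sees the faulty commit. If there is no small cover, an adversary can make all the combs useless. Set Cover was used for the hardness of general minimum-height decision trees by Laber and Nogueira~\cite{LN}.

\subsection{The reduction}

An instance of \emph{$C$-gap Set Cover} consists of a family $\mathcal S$ of nonempty subsets of a finite nonempty set $U$, and an integer $\kappa\ge1$. It is \emph{positive} if at most $\kappa$ sets cover $U$, and \emph{negative} if every cover has more than $C\kappa$ sets. The task is to distinguish the two cases.

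\begin{proposition}\label{prop:reduction}
Fix $\Delta\ge2$ and $0<\varepsilon<\rho$. There is a constant $C$ with the following property. From an instance of $C$-gap Set Cover with $s=|U|+|\mathcal S|$, one can compute in time $2^{O(\kappa)}s^{O(1)}$ a $\Delta$-ary DAG $D$ with a single sink and an integer $G$ such that
\begin{itemize}
\item $(\rho-\varepsilon)\opt(D)\le G$ if the instance is positive;
\item $\opt(D)>G$ if the instance is negative.
\end{itemize}
\end{proposition}

\begin{proof}
Replace the instance by $\lceil\log_2(s)/\kappa\rceil$ disjoint copies of itself, and multiply $\kappa$ accordingly. This preserves the gap and increases $\kappa$ by at most $\log_2s$. Afterwards $s\le4^\kappa$, so it suffices to work in time $2^{O(\kappa)}$ under this assumption.

Let $L\ge4$ be an integer, to be chosen according to $\Delta$ and $\varepsilon$. Set
\[ C=\Delta L^2,\qquad t=L\kappa,\qquad g=(t-3)\Delta,\qquad G=Lg,\qquad H=Lt\log_2\mu .\]
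Note that $(1-3/L)\rho H\le G\le C\kappa$ and $L\kappa\le H/L$.

\medskip
\noindent\textbf{Construction.}
Orient the tree $A_t$ of Definition~\ref{def:trees} towards its root. Let $Z$ be a binary tree with $2|U|-1$ vertices, oriented towards its root, whose sources are labelled bijectively by $U$. A \emph{block} is obtained by identifying each source of $A_t$ with the sink of its own copy of $Z$. By Lemma~\ref{lem:trees}(iii), a block has at most $M=4^{\kappa+1}\mu^t$ vertices, and $\log_2M\le H/L+4\kappa$.

We stack $L$ levels of blocks into a tree $T$. Level~1 is a single block, with sink $\vx r$. For $j<L$, each source of a block of level $j$ is the sink of a block of level $j+1$. Let $V_j$ be the set of sources of the blocks of level $j$. Each of these vertices carries a label in $U$, and $|V_j|\le M^L$.

For each level $j$ and each $S\in\mathcal S$, list the vertices $\vx{v_1},\dots,\vx{v_m}$ of $V_j$ whose label is in $S$. Add a new path $\vx{h_1}\to\dots\to\vx{h_m}$ and the arcs $\vx{v_i}\to\vx{h_i}$. We call this path the \emph{comb $(j,S)$}.

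Finally, add a path $\vx r\to\vx{z_1}\to\dots\to\vx{z_{L|\mathcal S|}}$, called the \emph{spine}, and an arc from the last vertex of the $i$-th comb to $\vx{z_i}$. The resulting DAG $D$ is $\Delta$-ary, has a single sink, and is built in time $2^{O(\kappa)}$.

\medskip
\noindent\textbf{Positive instances.}
We first query $\vx r$. If it is clean, a binary search along the spine finds the first bugged $\vx{z_i}$. The faulty commit then lies on the path formed by the $i$-th comb and $\vx{z_i}$, and a second binary search finds it. This takes at most $L\log_2M+\log_2(L|\mathcal S|)+O(1)$ queries.

Suppose that $\vx r$ is bugged, and fix a cover with at most $\kappa$ sets. For each level $j$ and each set $S$ of the cover, query the last vertex of the comb $(j,S)$. The faulty commit is an ancestor of a vertex of $V_j$ if and only if one of the queries at level $j$ is bugged. If all answers are clean, it lies in the block of level~1.

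Otherwise, take a comb $(j,S)$ with a bugged answer, with $j$ maximal. A binary search along this comb finds the vertex $\vx y\in V_j$ of which the faulty commit is an ancestor. If $j=L$, the faulty commit is $\vx y$. If $j<L$, it lies in the block with sink $\vx y$, by the maximality of $j$.

In each case at most one block remains, and we apply Theorem~\ref{thm:upper} to it. The total is at most $L\kappa+(L+\rho)\log_2M+O(1)$ queries.

Whatever the status of $\vx r$, we obtain $\opt(D)\le(1+K/L)H$, where $K$ depends only on $\Delta$. We choose $L$ so that $(\rho-\varepsilon)(1+K/L)\le(1-3/L)\rho$. Then $(\rho-\varepsilon)\opt(D)\le G$.

\medskip
\noindent\textbf{Negative instances.}
Suppose that some strategy uses at most $G=Lg$ queries. By adding useless queries, we may assume that it always uses exactly $G$. We answer them in $L$ stages of $g$ queries each. Let $\vx{y_0}=\vx r$. Stage $j$ will select a source $\vx{y_j}$ of the block with sink $\vx{y_{j-1}}$.

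Let $A$ be the copy of $A_t$ in that block. By Lemma~\ref{lem:trees}(ii), there is an adversary that answers any $g$ queries in $A$ while leaving at least two sources of $A$ possible. During stage $j$, we answer a query on $\vx v$ as follows.
\begin{enumerate}[(a)]
\item If $\vx v\in A$, we submit $\vx v$ to this adversary and repeat its answer.
\item If $\vx v$ is a strict ancestor of a source $\vx\ell$ of $A$, we submit $\vx\ell$. The adversary must answer clean, since it keeps two sources possible. We answer clean too.
\item If $\vx v$ is on a comb of level at least $j$, we answer clean.
\item Otherwise, we answer bugged if and only if $\vx{y_{j-1}}$ is an ancestor of $\vx v$.
\end{enumerate}
At the end of the stage, pick a source $\vx\ell$ of $A$ that is still possible. The combs queried so far involve at most $G\le C\kappa$ sets, so some $x\in U$ belongs to none of them. Let $\vx{y_j}$ be the source labelled $x$ in the copy of $Z$ with sink $\vx\ell$.

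We check that all answers are consistent with $\vx{y_L}$ being faulty. For (a) and (b), this follows from the choice of $\vx\ell$. For (c), consider a comb $(i,S)$ queried in a stage $j\le i$. The only vertex of $V_i$ reachable from $\vx{y_L}$ is $\vx{y_i}$. Its label was chosen after the query, hence outside $S$, so the whole comb is clean.

In (d), the vertex $\vx v$ is on the spine, or on a comb of level less than $j$, or it is a vertex of $T$ that is not an ancestor of $\vx{y_{j-1}}$. In the first case it is bugged, as we answered. In the other two, every path from $\vx{y_L}$ to $\vx v$ passes through $\vx{y_{j-1}}$, so the answer is again correct.

In the last stage there were two choices for $\vx\ell$, hence two for $\vx{y_L}$. So the strategy has not identified the faulty commit, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We rely on two published results.

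\begin{theorem}[Lin, Ren, Sun and Wang~\cite{LRSW}]\label{thm:LRSW}
Unless $\mathrm{FPT}=\mathrm{W}[2]$, there is no constant $C$ and computable function $f$ such that $C$-gap Set Cover can be solved in time $f(\kappa)(|U|+|\mathcal S|)^{O(1)}$.
\end{theorem}

A \emph{projection game} consists of a bipartite graph $(X,Y,E)$, two alphabets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_e:\Sigma_X\to\Sigma_Y$ for each edge $e$. A labelling of the vertices \emph{satisfies} $e=xy$ if $\pi_e$ sends the label of $x$ to that of $y$. The \emph{value} of the game is the largest fraction of edges satisfied by a labelling.

\begin{theorem}[Moshkovitz and Raz~\cite{MR}; see also~\cite{M}]\label{thm:MR}
For every constant $\delta>0$, a 3-SAT formula with $N$ clauses can be transformed in polynomial time into a projection game with alphabets of constant size, on a biregular graph of size $N^{1+o(1)}$. The value is $1$ if the formula is satisfiable, and at most $\delta$ otherwise.
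\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) By trying all queries and both answers recursively, we find a strategy of height at most $d$, if one exists, in time $(2n)^dn^{O(1)}$. Since $\opt(D)=O(\log n)$ by Theorem~\ref{thm:upper}, this gives the exact algorithm. It also finds an optimal strategy in polynomial time when $\opt(D)\le1/\varepsilon$. Otherwise \pb\ uses at most $\rho\opt(D)+1\le(\rho+\varepsilon)\opt(D)$ queries.

\smallskip
(ii) Run a $(\rho-\varepsilon)$-approximation algorithm on the DAG of Proposition~\ref{prop:reduction}, and compare the height of its strategy with $G$. This solves $C$-gap Set Cover. If the algorithm is polynomial, the total time is $2^{O(\kappa)}s^{O(1)}$, and Theorem~\ref{thm:LRSW} applies.

\smallskip
(iii) Let $C$ be given by Proposition~\ref{prop:reduction}, and apply Theorem~\ref{thm:MR} with $\delta<\frac12(24C)^{-2}$. Replicate the smaller side of the graph, with its edges, until $|X|$ and $|Y|$ are within a factor of $2$. This preserves the value and biregularity, and $m=|X|+|Y|$ is $N^{1+o(1)}$.

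We use a reduction in the style of Lund and Yannakakis~\cite{LY}. Let $U$ consist of the pairs $(e,I)$ with $e\in E$ and $I\subseteq\Sigma_Y$. For each vertex and each of its labels, take the set
\[
S_{x,\sigma}=\{(e,I): x\in e,\ \pi_e(\sigma)\in I\}\qquad\text{or}\qquad
S_{y,\tau}=\{(e,I): y\in e,\ \tau\notin I\}.
\]
A labelling that satisfies all edges gives a cover with $m$ sets.

Conversely, a cover with at most $2Cm$ sets assigns a list of labels to each vertex, of average size at most $6C$ on each side. Let $e=xy$, and let $I$ be the list of $y$. Since $(e,I)$ is covered, some label in the list of $x$ is sent into $I$ by $\pi_e$. By biregularity and Markov's inequality, at least half of the edges have both lists of size at most $24C$. Choosing labels at random from the lists therefore satisfies an expected fraction at least $\frac12(24C)^{-2}>\delta$ of the edges. So the formula is satisfiable.

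Now let $\kappa=\lceil\sqrt m\,\rceil$, so that $m\le\kappa^2\le2m$ for large $m$. Let $\mathcal S$ be the family of nonempty unions of at most $\kappa$ of the above sets. Then $(U,\mathcal S,\kappa)$ is a positive instance of $C$-gap Set Cover if the formula is satisfiable, and a negative one otherwise. Both $\kappa$ and $\log_2 s$ are at most $N^{1/2+o(1)}$. Thus Proposition~\ref{prop:reduction} produces, in time $2^{o(N)}$, a DAG with $\log_2n\le N^{1/2+o(1)}$. An algorithm as in (iii) would run on it in time
\[ 2^{O((\log n)^{2-\eta})}\le 2^{N^{1-\eta/2+o(1)}}=2^{o(N)},\]
which contradicts ETH.
\end{proof}

\section{Conclusion}

For each bound $\Delta$ on the indegree, one constant $\rho$ governs both the worst-case number of queries and, under standard hypotheses, the approximability of the Regression Search Problem. The algorithm \pb\ attains it. Two questions are not settled here.
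\begin{itemize}
\item What is the exact worst-case number of queries for every $n$? Our bounds coincide for infinitely many $n$ when $\Delta\ge3$, but in general they leave an additive gap of $O(\Delta)$. For $\Delta=2$, the question of~\cite{CDL} whether $\lceil\log_\phi n\rceil$ queries are needed infinitely often is also left open.
\item What is the optimal constant for randomised strategies, measured by their expected number of queries against the worst faulty commit?
\end{itemize}

\end{document}
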